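\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lcm}{\mathrm{lcm}}

\title{Complete intersections and cyclotomic Poincar\'e series of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciolan, Garc\'ia-S\'anchez and Moree conjectured that a numerical semigroup is a complete intersection if its Poincar\'e series is a quotient of products of binomials $1-x^n$. We prove this, in every embedding dimension, when the degrees in the numerator are lacunary. The proof uses coverings of a torus by a simplex. We also prove the conjecture when the semigroup polynomial has at most four irreducible factors. The general case remains open.
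\end{abstract}

\section*{Introduction}
A numerical semigroup is a submonoid $S\subset\NN$ with finite complement. Its algebra $\CC[S]$ is the coordinate ring of a monomial curve, with Poincar\'e series $H_S=\sum_{s\in S}x^s$. If the curve is a complete intersection, all zeros of the polynomial $P_S=(1-x)H_S$ are roots of unity. Semigroups with the latter property are called \emph{cyclotomic}. E.-A.~Ciolan, P.~A.~Garc\'ia-S\'anchez and P.~Moree \cite[Conjecture~1]{CGM} conjectured that every cyclotomic semigroup is a complete intersection. The analogous statement for graded domains of higher dimension is false \cite[Example~3.9]{Stanley}.

In \cite{CGM} the conjecture was verified for Frobenius number at most $70$ and for at most three generators. The case of four generators was recently settled by Y.~Xing \cite{Xing} and, independently, in \cite{Four}. A.~Borz\`i, A.~Herrera-Poyatos and P.~Moree \cite{BHM} treated the case where $P_S$ has at most two irreducible factors. In \cite{CGHM} the conjecture was proved under hypotheses on the position of the exponents in the partial order defined by $S$. See \cite[\S7]{MS} for a survey.

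We do not prove the full conjecture, but we establish two new cases. The first allows any number of generators, and its only hypothesis concerns the sizes of the degrees in the numerator of $H_S$. The second raises the number of irreducible factors from two to four. For the first we use a simplex and a lattice by which R.~Kannan \cite{Kannan} described the Frobenius number. We read off from $H_S$ how fast the simplex covers a torus, and deduce that it has a projection which is a dilate of a unimodular simplex. The vertices of this projection decompose $S$. In the last section we show that the number of generators of an arbitrary cyclotomic semigroup is at most quadratic in the logarithm of its multiplicity.

\section{Cyclotomic semigroups and complete intersections}
We write $H_X=\sum_{s\in X}x^s$ for any $X\subset\NN$. Suppose that $X$ lies in one residue class and contains all large members of that class. Then $H_X$ is a rational function, and its degree is the largest integer of the class which is not in $X$. In particular, $\deg P_S-1$ is the Frobenius number of $S$.

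Let $T\subset\NN$ be a nonzero submonoid. We call it a \emph{complete intersection} if $\CC[T]$ is one. For $0\neq n\in T$, the \emph{Ap\'ery set} $\Ap(T,n)$ consists of the least elements of $T$ in the residue classes modulo $n$ which meet $T$. Thus $H_{\Ap(T,n)}=(1-x^n)H_T$.

\paragraph{The exponents.}
Let $S$ be cyclotomic. There are unique disjoint finite multisets $D$ and $N$ of positive integers with
\[ H_S=\frac{\prod_{d\in D}(1-x^d)}{\prod_{n\in N}(1-x^n)} . \]
We call $D$ the multiset of \emph{numerator degrees} and put $r:=|N|$. Sums and products over multisets are taken with multiplicity. From $P_S(1)=1$ we get $|D|=r-1$ and $\prod_D d=\prod_N n$. All members of $D$ and $N$ lie in $S$, and $N$ contains the minimal generators of $S$ \cite[Theorem~1.1]{CGHM}.

Let $e_n$ be the multiplicity of $n$ in $D$ minus its multiplicity in $N$. For $k>1$, the multiplicity of the cyclotomic polynomial $\Phi_k$ in $P_S$ is
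\begin{equation}\label{eq:f}
 f_k=\sum_{k\mid n}e_n\geq0 .
\end{equation}
Since $P_S(1)=1$, we have $f_k=0$ if $k$ is a prime power. The number $\ell(S):=\sum_{k>1}f_k$ is the \emph{polynomial length} of $S$.

\paragraph{Two constructions of complete intersections.}
The first is a form of C.~Delorme's gluing \cite{Delorme}.

\begin{lemma}\label{lem:glue}
Let $T_0,\ldots,T_c\subset\NN$ be submonoids containing $d>0$, and let $T=T_0+\cdots+T_c$. Suppose that the sums $a_0+\cdots+a_c$ with $a_i\in\Ap(T_i,d)$ are pairwise incongruent modulo $d$. Then
\[ H_T=(1-x^d)^c\,H_{T_0}\cdots H_{T_c}, \]
and $T$ is a complete intersection if all the $T_i$ are.
\end{lemma}

\begin{proof}
The sums give a basis of $\CC[T]$ over $\CC[x^d]$. Hence $\CC[T]$ is the tensor product of the $\CC[T_i]$ over $\CC[x^d]$, which gives the formula. This one-dimensional ring is cut out by $c$ equations from the $(c+1)$-dimensional tensor product over $\CC$.
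\end{proof}

\begin{lemma}\label{lem:flat}
Let $T$ be a nonzero submonoid of a numerical semigroup $S$, and let $g=\gcd T$. Suppose that $H_S=QH_T$ with a polynomial $Q$. Then $S':=S+g\NN$ has Poincar\'e series $Q/(1-x^g)$. If $T$ and $S'$ are complete intersections, so is $S$.
\end{lemma}

\begin{proof}
Let $S_i$ and $Q_i$ be the parts of $S$ and $Q$ in the class $i$ modulo $g$, and let $b_i=\min S_i$. Then $H_{S_i}=Q_iH_T$, so the lowest term of $Q_i$ is $x^{b_i}$. From $b_i+T\subset S_i$ we get $\deg H_{S_i}\leq b_i+\deg H_T$. Hence $Q_i=x^{b_i}$ and $S_i=b_i+T$.

Therefore the $x^{b_i}$ form a basis both of $\CC[S]$ over $\CC[T]$ and of $\CC[S']$ over $\CC[x^g]$. This gives $H_{S'}$. The two extensions have the same fibre over the vertex: in both, the product of two basis elements is their product as monomials if that is a basis element, and is zero otherwise. By L.~Avramov's theorem \cite{Avramov}, the target of a flat local homomorphism of noetherian local rings is a complete intersection if and only if the source and the closed fibre are. Apply it to both extensions.
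\end{proof}

\section{Lacunary numerators and short products}

\begin{definition}
A numerator degree $d\in D$ is \emph{isolated} if
\[ d\geq 64\,r^4\sum_{b\in D,\ b<d}b . \]
\end{definition}

Repetitions in $D$ are allowed. For example, all degrees are isolated if any two distinct ones differ by a factor of at least $64r^5$.

\begin{theorem}\label{thm:main}
A cyclotomic numerical semigroup $S$ is a complete intersection in each of the following cases.
\begin{itemize}
\item[{\rm (i)}] All numerator degrees of $S$ are isolated.
\item[{\rm (ii)}] $\ell(S)\leq4$.
\end{itemize}
\end{theorem}

Part (ii) was known for $\ell(S)\leq2$ \cite{BHM}. In part (i), no assumption is made on the members of $N$. In particular, we do not assume that they are minimal generators, which is a separate conjecture \cite[Conjecture~7.1]{CGHM}. Nor do we assume that the members of $D$ are degrees of minimal relations.

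\begin{remark}
Isolated degrees need not be totally ordered by the relation $d-b\in S$ used in \cite{CGHM}. Take coprime pairs $a,b$ and $a',b'$ such that $p=a+b$ and $q=a'+b'$ are coprime. The gluing $S=q\langle a,b\rangle+p\langle a',b'\rangle$ has $D=\{pq,\,pa'b',\,qab\}$. These degrees are isolated if $a',b'$ are large and $a,b$ are much larger. But $qab-pq\notin S$, because $S\cap q\ZZ=q\langle a,b\rangle$.
\end{remark}

\section{Proof of the Theorem}

\paragraph{Covering a torus by a simplex.}
Let $n_1,\ldots,n_r$ be arbitrary positive integers. They generate a monoid $T$, with $g=\gcd T$. For $y\in\RR^r$ define the \emph{degree} $|y|:=\sum n_iy_i$, and put
\[ V:=\{|y|=0\},\qquad \Lambda:=V\cap\ZZ^r,\qquad \Delta:=\{y\geq0,\ |y|=1\}. \]
On $V$ we use the norm $\|u\|:=|u^+|=|u^-|$, where $u=u^+-u^-$ is the decomposition into positive and negative parts. Two points of $t\Delta$ have distance at most $t$. For $t>0$, let $\delta(t)$ be the measure of the image of $t\Delta$ in the torus $\{|y|=t\}/\Lambda$, whose total measure is normalised to be $1$. This \emph{covering function} is positive and non-decreasing.

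\begin{lemma}\label{lem:spline}
Write $H_T\prod_i(1-x^{n_i})=\sum_s\kappa_sx^s$. Then
\begin{equation}\label{eq:spline}
 \delta(t)=\frac{g}{(r-1)!\,n_1\cdots n_r}\sum_{s<t}\kappa_s(t-s)^{r-1}.
\end{equation}
Suppose that $\sum\kappa_sx^s$ agrees with $\prod_{b\in E}(1-x^b)$ in degrees less than $\tau$, where $E$ is a multiset of positive integers with $\sum_Eb<\tau$. Put $c=r-1-|E|$. Then $c\geq0$, and for $\sum_Eb<t\leq\tau$ we have
\begin{equation}\label{eq:diff}
 \delta(t)=\frac{g\prod_Eb}{c!\,n_1\cdots n_r}\int_{[0,1]^E}\Big(t-\sum_Eb\,\theta_b\Big)^c\,d\theta .
\end{equation}
If $c=0$, then $\sum\kappa_sx^s=\prod_E(1-x^b)$.
\end{lemma}

\begin{proof}
The case $r=1$ is trivial, so let $r\geq2$. The cylinder $\RR^r/\Lambda$ is tiled by the cubes $u+[0,1)^r$ with $u\in\ZZ^r/\Lambda\cong g\ZZ$. The image of the positive orthant is the union of the cubes with $|u|\in T$. Integrating $e^{-z|y|}$ over this image, for $z>0$, gives
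\[ \frac1g\int_0^\infty\delta(t)e^{-zt}\,dt=H_T(e^{-z})\prod_i\frac{1-e^{-n_iz}}{n_iz}. \]
So (\ref{eq:spline}) holds almost everywhere. It holds everywhere because one side is monotone and the other continuous.

In the stated range, the sum in (\ref{eq:spline}) is the iterated difference of $t^{r-1}$ with steps $b\in E$. It would vanish for $c<0$, whereas $\delta>0$. For $c\geq0$ it gives (\ref{eq:diff}).

If $c=0$, then $\delta(t)=\delta(t')$ for $\sum_Eb<t<t'\leq\tau$. The relative interior of $t'\Delta$ contains a translate of $t\Delta$. Their images in the torus are an open set and a compact subset of the same measure, so they coincide. As the torus is connected, $\delta(t)=1$. Hence $\delta$ is constant on all of $(\sum_Eb,\infty)$. Thus (\ref{eq:spline}) also holds, for all $t$, with the coefficients of $\prod_E(1-x^b)$ in place of the $\kappa_s$. The function $\delta$ determines these coefficients.
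\end{proof}

Let $W\subset V$ be a subspace with a basis $u_1,\ldots,u_k\in\Lambda$. Put
\[ B:=\sum_i\|u_i\|,\qquad j:=\dim V/W . \]
Let $\pi:\RR^r\to\RR^r/W$ be the projection. The degree descends to $\RR^r/W$, and $\Pi:=\pi(\Delta)$ is a polytope of dimension $j$. We call the elements of $\pi(\ZZ^r)$ \emph{lattice points}, and normalise volumes so that $\pi(\Lambda)$ has covolume $1$ in $V/W$. Let $\bar\delta(t)$ be the measure of $t\Pi$ modulo $\pi(\Lambda)$. We say that $W$ is \emph{$\tau$-full} if it contains all $u\in\Lambda$ with $\|u\|\leq\tau$.

\begin{lemma}\label{lem:growth}
One has:
\begin{itemize}
\item[{\rm (a)}] $\delta(t)\leq\bar\delta(t)\leq\delta(t+B)$.
\item[{\rm (b)}] $\delta(2t)\leq2^j\delta(t+B)$.
\item[{\rm (c)}] If $W$ is $2t$-full, then $\delta(2t)\geq2^j\delta(t)$.
\item[{\rm (d)}] If $W$ is $(t+B)$-full, then distinct points of $t\Pi$ are incongruent modulo $\pi(\Lambda)$. In particular, $t\Pi$ contains at most one lattice point, and $t^j\vol(\Pi)\leq\delta(t+B)$.
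\end{itemize}
\end{lemma}

\begin{proof}
(a) The first inequality is clear. For the second, $(t+B)\Delta$ contains the sum of $t\Delta$ and the segments $[u_i^-,u_i^+]$. The sum of these segments covers a translate of $W/(W\cap\Lambda)$.

(b) Multiplication by $2$ maps the image of $t\Pi$ onto that of $2t\Pi$ and has Jacobian $2^j$. Hence $\bar\delta(2t)\leq2^j\bar\delta(t)$. Now use (a).

(c) Both values of $\delta$ can be computed modulo $W\cap\Lambda$. They are therefore integrals, over $t\Pi$ and $2t\Pi$, of the measures of the fibres of $\pi$ modulo $W\cap\Lambda$. The fibre of $2t\Delta$ over $2p$ contains a translate of the fibre of $t\Delta$ over $p$.

(d) Suppose that $\pi(y-y')=\pi(u)$ with $y,y'\in t\Delta$ and $u\in\Lambda$. After changing $u$ by an integral combination of the $u_i$, we have $u=y-y'+\sum\lambda_iu_i$ with $0\leq\lambda_i<1$. Then $\|u\|\leq t+B$, so $\pi(u)=0$. Hence $\bar\delta(t)=t^j\vol(\Pi)$, and (a) applies.
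\end{proof}

\paragraph{Removing the largest degree.}
The next statement only requires the largest numerator degree to be isolated.

\begin{proposition}\label{prop:reduce}
Let $S\neq\NN$ be cyclotomic, and suppose that $d=\max D$ is isolated. Let $c$ be its multiplicity, and let $D'$ be the multiset of the smaller numerator degrees. There are cyclotomic semigroups $S_0,\ldots,S_c,S'$ with the following properties. The numerator degrees of each of them form, up to a common factor, a submultiset of $D'$. If all of them are complete intersections, so is $S$.
\end{proposition}

\begin{proof}
We apply the preceding constructions to $N=\{n_1,\ldots,n_r\}$. Put
\[ \sigma:=\frac{d}{64r^4},\qquad \tau:=\frac{d}{8r}. \]
Since $\sum_{D'}b\leq\sigma$ and $\prod_Nn=d^c\prod_{D'}b$, formula (\ref{eq:diff}) gives
\begin{equation}\label{eq:power}
 (t-\sigma)^c\leq c!\,d^c\,\delta(t)\leq t^c\qquad\text{for }\sigma<t\leq d .
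\end{equation}
We shall use three times that $(1-\frac1{2r})^{-c}<2$, which holds because $c<r$.

\emph{Step 1: the projection.} Let $W$ be spanned by the $u\in\Lambda$ with $\|u\|\leq4r\sigma$, and choose its basis among these vectors. Then $B\leq4r^2\sigma=\tau/(2r)$. Lemma~\ref{lem:growth}(c) with $t=2r\sigma$ and (\ref{eq:power}) give $2^j\leq2^c(1-\frac1{2r})^{-c}$. So $j\leq c$.

Conversely, consider any subspace of codimension $j'$ in $V$ with a basis in $\Lambda$ whose norms have sum $B'\leq B+\tau$. Then $2B'+\sigma\leq d/(2r)$. Lemma~\ref{lem:growth}(b) with $t=d/2$ gives
\[ 2^{c-j'}\leq\Big(\frac{d+2B'}{d-\sigma}\Big)^c\leq\Big(1-\frac1{2r}\Big)^{-c}, \]
so $j'\geq c$. Applied to $W$, this shows $j=c$. Applied to $W+\RR u$ with $u\in\Lambda$ and $\|u\|\leq\tau$, it shows that $W$ is $\tau$-full. Now Lemma~\ref{lem:growth}(d) with $t=\tau-B$ yields
\begin{equation}\label{eq:vol}
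 c!\,\vol(d\Pi)\leq(1-B/\tau)^{-c}<2 .
\end{equation}
It also shows that $b\Pi$ contains at most one lattice point if $b\leq\sigma$.

\emph{Step 2: the vertices.} Let $M:=\pi(\NN^r)$. The degree maps $M$ onto $S$. Since $W$ is $\tau$-full, every $s\in S$ with $s\leq\tau$ has a unique lift $\tilde s\in M$. By induction on the degree there is an expansion
\[ \sum_{u\in M}x^u=\prod_{0\neq u\in M}(1-x^u)^{e(u)},\qquad e(u)\in\ZZ, \]
in the completed monoid ring of $M$. Specialising $x^u$ to $x^{|u|}$ shows that $e(\tilde s)=e_s$ for $0<s\leq\tau$.

For a rational point $v\in\Pi$, let $m_v$ be the least positive integer such that $m_vv$ is a lattice point. Let $N_v$ consist of those $n_i$ for which $\pi$ maps the $i$-th unit vector to $n_iv$. Let $D_v$ consist of those $b\in D'$ with $\tilde b=bv$. All members of $N_v$ and $D_v$ are divisible by $m_v$. Put
\[ G_v:=\frac{\prod_{b\in D_v}(1-x^b)}{\prod_{n\in N_v}(1-x^n)},
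 \qquad\text{so that}\qquad H_S=(1-x^d)^c\prod_vG_v . \]

Now let $v$ be a vertex of $\Pi$. The elements of $M$ on the ray through $v$ form a face of $M$. The degree identifies this face with the monoid $T_v$ generated by $N_v$. Sending the monomials outside the face to zero is a ring homomorphism. Hence $H_{T_v}$ and $G_v$ agree up to degree $\tau$, and Lemma~\ref{lem:spline} gives
\begin{equation}\label{eq:vertex}
 |N_v|-|D_v|\geq1,\qquad\text{with } H_{T_v}=G_v\text{ in case of equality.}
\end{equation}
If $m_v$ divides $b\in D'$, then $bv$ and $\tilde b$ are lattice points of $b\Pi$, so $b\in D_v$. Therefore $m_v\nmid d$ would imply $f_{m_v}\leq|D_v|-|N_v|<0$, contrary to (\ref{eq:f}). Thus all vertices of $d\Pi$ are lattice points. By (\ref{eq:vol}), $d\Pi$ is a unimodular simplex. So $\Pi$ has $c+1$ vertices $v_0,\ldots,v_c$, the vectors $dv_i-dv_0$ with $i\geq1$ form a basis of $\pi(\Lambda)$, and the $dv_i$ are the only lattice points of $d\Pi$.

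\emph{Step 3: the factors $G_v$.} For $s<d$, the simplex $s\Pi$ now contains at most one lattice point. By (\ref{eq:f}), each member of $N$ properly divides a member of $D$, so it is less than $d$. Hence $N_v$ and $D_v$ consist exactly of the multiples of $m_v$ in $N$ and $D'$. In particular $m_v>1$ for all $v$, because $N$ is distributed over at least two vertices. It follows that the order of $G_v$ at a primitive $k$-th root of unity, $k\geq1$, is
\begin{equation}\label{eq:order}
 \begin{cases} f_l&\text{if } l\nmid d,\\ f_l-c&\text{if } l\mid d,\end{cases}
 \qquad\text{where } l=\lcm(k,m_v).
\end{equation}

Suppose that $v$ is not a vertex. Then $m_v\nmid d$, so $G_v$ has no poles and is a polynomial. Choose a prime power $q$ which divides $m_v$ but not $d$. At a primitive $q$-th root of unity, all the $G_{v'}$ have non-negative order by (\ref{eq:order}), and these orders add up to $f_q=0$. The order of $G_v$ there is $f_{m_v}=|D_v|-|N_v|$. Hence $|D_v|=|N_v|$.

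Since $|N|-|D'|=c+1$, equality must hold in (\ref{eq:vertex}) at every vertex. Writing $T_i:=T_{v_i}$, we obtain
\begin{equation}\label{eq:split}
 H_S=Q\,(1-x^d)^c\,H_{T_0}\cdots H_{T_c},
\end{equation}
where the polynomial $Q$ is the product of the $G_v$ over the points $v$ which are not vertices.

\emph{Step 4: the decomposition.} Let $g_i=\gcd T_i$, a multiple of $m_{v_i}$. The series $H_{T_i}=G_{v_i}$ has a pole at the primitive $g_i$-th roots of unity, so $g_i\mid d$ by (\ref{eq:order}). As $\deg H_{T_i}\leq\sigma<d$, we get $d\in T_i$.

Suppose that $\sum a_i=\sum a_i'+kd$ with $a_i,a_i'\in\Ap(T_i,d)$ and $k\in\ZZ$. Then $\sum(a_i-a_i')v_i-kdv_0$ is a lattice point of degree $0$, hence an integral combination of the $dv_i-dv_0$. The $v_i$ are linearly independent. So $a_i\equiv a_i'\bmod d$, and thus $a_i=a_i'$, for all $i$. Therefore Lemma~\ref{lem:glue} applies to $T=T_0+\cdots+T_c$, and (\ref{eq:split}) becomes $H_S=QH_T$.

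Put $S_i:=\frac1{g_i}T_i$ and let $S'$ be as in Lemma~\ref{lem:flat}. Their Poincar\'e series are $G_{v_i}(x^{1/g_i})$ and $Q/(1-x^{\gcd T})$. So they are cyclotomic, with numerator degrees as asserted. Lemmas~\ref{lem:glue} and~\ref{lem:flat} give the last claim.
\end{proof}

If all members of $D$ are isolated, the same holds for the numerator degrees of the $S_i$ and of $S'$, since $r$ does not increase. Theorem~\ref{thm:main}~(i) follows by induction on $|D|$, starting from $S=\NN$.

\begin{remark}
Proposition~\ref{prop:reduce} also restricts possible counterexamples to the conjecture. One with $|D|$ minimal has at least two distinct numerator degrees, and the largest two distinct ones differ by a factor of less than $64r^5$.
\end{remark}

\paragraph{Zeros of $P_S$ and Ap\'ery sets.}
In this paragraph $S$ is any numerical semigroup. For $0\neq n\in S$, let $w_n(s)$ be the element of $\Ap(S,n)$ in the class $s\in\ZZ/n$. Put
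\[ A_n(x):=(1-x^n)H_S=\sum_{s\in\ZZ/n}x^{w_n(s)} . \]

\begin{lemma}\label{lem:G}
Let $a,b>1$ be coprime with $ab\in S$. Suppose that $\Phi_k\mid P_S$ for every divisor $k$ of $ab$ which divides neither $a$ nor $b$. Put $S_1=\{s:as\in S\}$ and $S_2=\{s:bs\in S\}$. Then
\[ P_S(x)=P_{\langle a,b\rangle}(x)\,P_{S_1}(x^a)\,P_{S_2}(x^b), \]
and $S$ is a complete intersection if $S_1$ and $S_2$ are.
\end{lemma}

\begin{proof}
Write $w=w_{ab}$. If $\zeta$ has order $k$ as in the statement, then $\zeta$ is a multiple zero of $A_{ab}$, so $\sum_sw(s)\zeta^s=0$. By Fourier inversion, $w$ is the sum of a function of period $a$ and a function of period $b$. With $w(0)=0$ this gives $w(ai+bj)=w(ai)+w(bj)$ for all $i,j$. Hence $S=aS_1+bS_2$, and Lemma~\ref{lem:glue} applies with $d=ab$.
\end{proof}

\begin{lemma}\label{lem:R}
Let $n=p^i\in S$ be a prime power, and suppose that $\Phi_{nu}\mid P_S$. Then $p\nmid u$, and $\Phi_{nu'}\mid P_S$ for every divisor $u'>1$ of $u$. If $i=1$, then $u$ divides all elements of $\Ap(S,p)$.
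\end{lemma}

\begin{proof}
For $\zeta\neq0$, the numbers $A_n(\zeta\eta)$ with $\eta^n=1$ are the Fourier coefficients of the function $s\mapsto\zeta^{w_n(s)}$. If $p\mid u$ and $\zeta$ has order $nu$, then all $\zeta\eta$ have order $nu$. All coefficients would then vanish, which is absurd. So $p\nmid u$.

Now let $\zeta$ have order $u$. The coefficients vanish for all $\eta$ of order $n$, so the function has period $p^{i-1}$. The same is then true of its powers. Hence $A_n(\zeta^t\eta)=0$ for all $t$ and all $\eta$ of order $n$. If $\zeta^t\neq1$, this is a zero of $P_S$. For $i=1$ the function is constant, with value $\zeta^0=1$.
\end{proof}

Finally, let $S\supset aS_1+bS_2$ with coprime $a,b$ and numerical semigroups $S_1,S_2$. Then $S$ contains $a\deg P_{S_1}+b\deg P_{S_2}+\langle a,b\rangle$. This gives the familiar estimate
\begin{equation}\label{eq:brauer}
 \deg P_S\leq a\deg P_{S_1}+b\deg P_{S_2}+(a-1)(b-1).
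\end{equation}

\paragraph{At most four factors.}
Let $S$ be a counterexample to Theorem~\ref{thm:main}~(ii) with $\ell=\ell(S)$ minimal. Write $P_S=\Phi_{k_1}\cdots\Phi_{k_\ell}$. We extend the M\"obius function $\mu$ by zero to non-integers. Inverting (\ref{eq:f}), and comparing linear terms as in \cite{BHM}, we have
\[ e_n=\sum_i\mu(k_i/n)\quad(n>1),\qquad \sum_i\mu(k_i)=1 . \]
Terms involving $k_4$ are to be read as zero if $\ell<4$. Recall that $e_n\neq0$ implies $n\in S$.

By minimality, no pair $(a,b)$ satisfies the hypotheses of Lemma~\ref{lem:G}. We call such a pair a \emph{gluing pair}. If $e_p\neq0$ for a prime $p$, then $p\in S$ and some $k_i$ equals $pu$ with $u>1$. By Lemma~\ref{lem:R}, $(p,u)$ would be a gluing pair. Hence $e_p=0$ for all primes $p$. The number of squarefree $k_i$ is one or three.

\emph{Case 1: only $k_1$ is squarefree.} Then $\mu(k_1)=1$. For each prime $p\mid k_1$, the equation $e_p=0$ requires some $k_i=p^2u$ with $\mu(pu)=1$. Different primes require different $k_i$. Thus
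\[ k_1=pq,\qquad k_2=p^2u,\qquad k_3=q^2v,\qquad \mu(pu)=\mu(qv)=1, \]
and $\mu(k_4/p)=\mu(k_4/q)=0$. At most one of $k_4/p^2$ and $k_4/q^2$ is a squarefree integer, so we may assume $\mu(k_4/q^2)=0$. Then $e_{q^2}=-1$ and $q^2\in S$. No $k_i$ is divisible by $pq^2$, since otherwise Lemma~\ref{lem:R} would make $(p,q^2)$ a gluing pair. Hence $p\nmid k_3$. Together with $\mu(k_4/p)=0$, this also gives $\mu(k_4/pq)=0$.

As $(p,q)$ is not a gluing pair, $0=e_{pq}=1+\mu(k_2/pq)$. So $q\mid u$. If $p^2$ were in $S$, Lemma~\ref{lem:R} would make $(p^2,q)$ a gluing pair. Hence $e_{p^2}=0$, that is, $\mu(k_4/p^2)=1$. Since $\mu(k_4/p)=0$, we have $k_4=p^3u'$ with $pu'$ squarefree. Then $e_{p^3}\neq0$ and $p^3\in S$.

Suppose that $u=q$. As $(p^2,q)$ is not a gluing pair, $e_{p^2q}=0$, which forces $q\mid u'$. Lemma~\ref{lem:R} then makes $(p^3,q)$ a gluing pair, a contradiction.

Since $\mu(u)=-1$, it follows that $u$ has prime factors $q_1>q_2$ different from $q$. Only $k_2$ contributes to $e_{pq_1}$ and $e_{pq_2}$. Hence $S_1=\{s:ps\in S\}$ contains $q_1$ and $q_2$. From
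\[ p\,H_{S_1}(x^p)=\sum_{\omega^p=1}H_S(\omega x) \]
and $\Phi_{p^2u}\mid P_S$ we get $\Phi_{pu}\mid P_{S_1}$. By Lemma~\ref{lem:R}, $pu/q_1$ divides the element $q_2$ of $\Ap(S_1,q_1)$. This is impossible.

\emph{Case 2: $\mu(k_1)=\mu(k_2)=1$ and $\mu(k_3)=-1$.} The total number of prime factors of $k_1,k_2,k_3$ is odd, while $\sum_pe_p=0$. Hence $\ell=4$ and $k_4=p^2u$ for a prime $p$, with $pu$ squarefree. Then $e_{p^2}\neq0$, so $p^2\in S$, and Lemma~\ref{lem:R} shows that $u$ is prime. The vanishing of $e_n$ at all primes now reads $k_1k_2=pk_3$. We may write
\[ k_1=ps,\qquad k_3=sk_2,\qquad k_2=t\ \text{ or }\ k_2=pt, \]
where $p,s,t$ are pairwise coprime and $\mu(s)=-1$.

Suppose that $s$ is prime. Since $(p^2,s)$ is not a gluing pair, $u\neq s$. Since $(p,s)$ is not one, $e_{ps}=0$, which forces $k_2=pt$. If $t$ were prime, then $e_{pst}=1$ and $(p,st)$ would be a gluing pair. So, after interchanging $k_1$ and $k_2$ if necessary, we may assume that $s$ has three distinct prime factors $q_1,q_2,q_3$, numbered so that $u\notin\{q_1,q_2\}$.

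Let $q$ be the least prime factor of $t$. Only $k_3$ contributes to $e_{qq_1}$ and $e_{qq_2}$, so $q\langle q_1,q_2\rangle\subset S$. We compare (\ref{eq:brauer}) with $\deg P_S=\sum\varphi(k_i)$.

If $k_2=pt$, the contributions of $k_1,k_2,k_3$ to $e_{pu}$ cancel. So $e_{pu}=-1$ and $p\langle p,u\rangle\subset S$. Then
\[ \deg P_S\leq\varphi(k_4)+\varphi(qq_1q_2)+\varphi(q_1q_2)+\varphi(pq). \]
The last three terms are at most $\varphi(k_3)$, $\varphi(k_1)$ and $\varphi(k_2)$, respectively. The middle inequality is strict because $pq_3$ divides $k_1/q_1q_2$. This is a contradiction.

If $k_2=t$, only $k_1$ contributes to $e_{pq_1}$ and $e_{pq_2}$. So $p\langle q_1,q_2\rangle\subset S$ and
\[ \deg P_S\leq(p+q)\varphi(q_1q_2)+(p-1)(q-1). \]
Now $t$ has a prime factor greater than $q$, whence $\varphi(q_3t)\geq q+1$ and $\varphi(t)>(q-1)^2$. The first summand is therefore at most $\varphi(k_1)+\varphi(k_3)$. The second is at most $\max\{(p-1)^2,(q-1)^2\}<\varphi(k_4)+\varphi(k_2)$. This contradiction completes the proof of Theorem~\ref{thm:main}.\qed

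\section{The number of generators}
Let $m$ be the multiplicity of $S$, that is, its least positive element, and let $\nu$ be the number of minimal generators. A complete intersection satisfies $m\geq2^{\nu-1}$; see \cite[\S7]{MS}. So the conjecture predicts a logarithmic bound for $\nu$. A weaker bound holds without any hypothesis on $D$ or $\ell(S)$. Its proof uses Carath\'eodory's positivity argument for functions with non-negative real part.

\begin{proposition}
Every cyclotomic numerical semigroup satisfies $\nu\leq1+4(\log m)^2$.
\end{proposition}

\begin{proof}
We may assume $\nu\geq2$. In the open unit disc, $A_m$ has no zeros and has absolute value at most $m$. Hence $\psi:=\log m-\log A_m=\sum\psi_sx^s$ is holomorphic there and has non-negative real part. Expanding the logarithm in powers of $A_m-1$ shows that $\psi_0=\log m$, that $\psi_s=0$ for $s\notin S$, and that $\psi_a=-1$ for each minimal generator $a\neq m$.

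Put $h:=1+(\nu-1)^{-1/2}\sum_ax^a$, summed over these generators. The difference of two distinct minimal generators is not in $S$. Therefore
\[ 0\leq\lim_{\rho\to1^-}\frac1{2\pi}\int_0^{2\pi}|h(e^{i\theta})|^2\,\mathrm{Re}\,\psi(\rho e^{i\theta})\,d\theta=2\log m-\sqrt{\nu-1}. \qedhere \]
\end{proof}

\end{document}
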